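\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{Determinants of Elliptic Hypergeometric Integrals\\ for Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple group with dual Coxeter number $h$, and let $V$ be a representation of Dynkin index $2(h+m+1)$. Integration against the elliptic gamma functions of the weights of $V$ pairs the affine characters of level $m$ and nome $p$ with those of nome $q$. Under explicit conditions on the weights, we prove that the matrix of this pairing is a fundamental solution of a difference system with elliptic coefficients. Its determinant is a finite product of elliptic gamma functions, up to a factor that is locally constant for fixed $p,q$. The exponents are read off from Hilbert series of covariants. This carries the factorization found by Rains--Spiridonov and Ito--Noumi over to spin groups and to $G_2,F_4,E_6,E_7$. For $G_2$ with any number of parameters we evaluate the determinant completely.
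\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Elliptic hypergeometric integrals}

For $0<|p|,|q|<1$ put
\[
\theta(z;p)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
To a representation of a simple group one attaches an integral over the compact torus, with a factor $\Gamma$ for each weight and a factor $1/\Gamma$ for each root. For a few small representations the integral is itself a product of gamma functions. The first example is Spiridonov's beta integral \cite{S1}. Its generalizations of types $A$ and $C$ were proposed in \cite{vDS,S2} and proved by Rains \cite{R}. Ito and Noumi \cite{IN2} proved one of type $G_2$. We refer to \cite{RW} for a survey.

For a larger representation one does not expect a single integral to factor. The integral should instead satisfy a system of difference equations of higher rank, and the object that may factor is the determinant of a full matrix of solutions.

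\subsection{Hypergeometric pairings}

Such a matrix is obtained by inserting two theta functions into the integral, one of nome $p$ and one of nome $q$. This is an elliptic version of the hypergeometric pairing of Tarasov and Varchenko \cite{TV}. Rains and Spiridonov \cite{RS}, building on \cite{R}, computed determinants of this kind for $Sp_{2n}$ with copies of the defining representation. Ito and Noumi \cite{IN1} did so when one copy of $\Lambda^2$ is added.

These proofs use determinantal identities or explicit interpolation bases that are particular to the classical groups. To our knowledge, for a spin representation of $Spin_n$ with $n\ge7$, or for an exceptional group, it was not known whether any such determinant of size greater than one factors. This is the problem we address.

Let $G$ be simple and simply connected, of rank $\ell$, with root system $R$, Weyl group $W$ and dual Coxeter number $h$. Let $V=V_1\oplus\dots\oplus V_r$ be a sum of nontrivial irreducible representations. Their Dynkin indices $\mu=(\mu_1,\dots,\mu_r)$ are normalized so that the adjoint representation has index $2h$. We write $|d|=\sum d_i$ and $t^d=\prod t_i^{d_i}$, and define the \emph{level} $m$ by
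\[
|\mu|=2(h+m+1).
\]
Let $P_m$ be the set of dominant weights of level at most $m$, and let $\chi_\nu(x;p)$, $\nu\in P_m$, be the affine characters of level $m$. For $|t_i|<1$ subject to the \emph{balancing condition} $t^\mu=pq$, we set
\begin{equation}\label{Idef}
I_{\nu\nu'}(t)=\frac{(p;p)_\infty^\ell(q;q)_\infty^\ell}{|W|}\int_{T_c}
\chi_\nu(x;p)\,\chi_{\nu'}(x^{-1};q)\,
\frac{\prod_{i}\prod_{\rho\in\wt V_i}\Gamma(t_ix^\rho)}{\prod_{\alpha\in R}\Gamma(x^\alpha)}\,dx,
\qquad \nu,\nu'\in P_m .
\end{equation}
Here $dx$ is the Haar probability measure on the compact maximal torus $T_c$, and weights are counted with multiplicity. We put $D=\det I$.

\subsection{Factorization of the determinant}

The answer is expressed through invariant theory. Let $L_\nu$ be the irreducible $G$-module of highest weight $\nu$. Consider the matrix of Hilbert series
\[
H_{\nu\nu'}(t)=\sum_{d\in\N^r}\dim\Hom_G\big(L_{\nu'},\,L_\nu\otimes S^{d_1}V_1\otimes\dots\otimes S^{d_r}V_r\big)\,t^d,\qquad \nu,\nu'\in P_m,
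\]
and define integers $e_d$ by $\det H(t)=\prod_{d\neq0}(1-t^d)^{-e_d}$. We call $d\in\Z^r$ \emph{neutral} if $d\in\Q\mu$. We also put $\Lambda=\{a\in\Z^r:\mu\cdot a=0\}$ and $q^at=(q^{a_1}t_1,\dots,q^{a_r}t_r)$.

Our main result holds for the \emph{admissible} representations of Definition \ref{adm}. They include the cases of \cite{RS,IN1} with $m\ge1$, representations of $Spin_n$ with spinors for $7\le n\le14$, and the following.
\[
\begin{array}{c|c|c|c|c}
G&G_2&F_4&E_6&E_7\\\hline
V&\mathbf 7^{\oplus N},\ N\ge6&\mathbf{26}^{\oplus4},\ \mathbf{26}^{\oplus5}&\mathbf{27}^{\oplus5},\ \mathbf{27}^{\oplus6}&\mathbf{56}^{\oplus4}\\
m&N-5&2,\ 5&2,\ 5&5\\
\text{size of }I&\lfloor (N-3)^2/4\rfloor&5,\ 25&9,\ 78&44
\end{array}
\]

\begin{Theorem}\label{main}
Let $V$ be admissible.
\begin{enumerate}
\item[(a)] The determinant $D$ is not identically zero, and for every $a\in\Lambda$
\[
I(q^at)=N_a(t,p)\,I(t).
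\]
The matrix $N_a$ is meromorphic on $(\C^\times)^r\times\{0<|p|<1\}$, and each substitution $t_i\mapsto pt_i$ multiplies it by a scalar monomial.
\item[(b)] We have
\begin{equation}\label{mainf}
D=C\prod_{0<|d|<|\mu|/2}\Gamma(t^d)^{e_d}\prod_{|d|=|\mu|/2,\ e_d>0}\Gamma(t^d)^{e_d},
\end{equation}
where $C$ depends only on $p$, $q$ and the root $t^{\mu/\gcd(\mu)}$ of $pq$. A non-neutral $d$ contributes to \eqref{mainf} only if $d_i\le\mu_i$ for all $i$.
\end{enumerate}
\end{Theorem}

For $G_2$ we determine the exponents in closed form, and also the factor $C$.

\begin{Theorem}\label{g2}
Let $G=G_2$, $V=\mathbf 7^{\oplus N}$ and $m=N-5\ge1$. Put $\tau=t_1\cdots t_N$, so that $\tau^2=pq$. Then
\begin{equation}\label{g2f}
D=\prod_{i}\Gamma(t_i)^{\lfloor (m+1)^2/4\rfloor}\,\Gamma(t_i^2)^{\lfloor m/2\rfloor+1}\,\Gamma(\tau/t_i)^{(-1)^m}
\prod_{i<j}\Gamma(t_it_j)^{m+1}\prod_{i<j<k}\Gamma(t_it_jt_k).
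\end{equation}
\end{Theorem}

The proof of Theorem \ref{main} is the same in all types, and it never computes $N_a$. Relations among the integrals come from shifting the contour, as in the work of Aomoto \cite{A} and Gustafson \cite{G}, and in \cite{IN1,IN2}. We then use that $N_a$ is elliptic in all the parameters, $q$ included. This property is what Spiridonov calls total ellipticity \cite{S3}. It lets us move any unexpected zero of $D$ into a region where $I$ is close to the identity matrix.

\subsection{Relation to gauge theory}

Without the two characters, and with the balancing condition $t^\mu=(pq)^{m+1}$, the integral \eqref{Idef} is the superconformal index of the $\mathcal N=1$ gauge theory with matter $V$ \cite{DO,SV}. If $m=\mu\cdot a$ for some $a\in\N^r$, the index at $(pq)^at$ is a value of our pairing. The case $m=0$ is the index condition for s-confinement \cite{CSS}; we are concerned with $m\ge1$. For $SL_n$ with $F$ flavors the size of $I$ is $\binom{F-2}{n-1}$, which is the number of Bethe vacua found in \cite{CKW}.

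\subsection{Remaining questions}

We do not determine $C$ in general. It equals $1$ for $G_2$ by Theorem \ref{g2}, and we expect that it always does. Admissibility also restricts the multiplicities for $F_4,E_6,E_7$ and $Spin_n$, and it excludes $E_8$. We make no claim about other representations.

\section{Overview of theta functions}

\subsection{Notation}

We use the identities
\begin{gather}
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\qquad
\frac1{\Gamma(z)\Gamma(1/z)}=\theta(z;p)\theta(1/z;q),\label{gam}\\
\theta(p^nz;p)=(-z)^{-n}p^{-n(n-1)/2}\theta(z;p),\label{thq}
\end{gather}
and the expansions
\begin{equation}\label{logs}
\log\theta(z;p)=-\sum_{n\ge1}\frac{z^n+(p/z)^n}{n(1-p^n)},\qquad
\log\Gamma(z)=\sum_{n\ge1}\frac{z^n-(pq/z)^n}{n(1-p^n)(1-q^n)},
\end{equation}
which hold for $|p|<|z|<1$ and $|pq|<|z|<1$ respectively. A sign $\pm$ in an argument means the product over both signs.

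Let $T$ be the complex maximal torus, $P$ the weight lattice and $Q^\vee$ the coroot lattice. Let $\delta$ be the half-sum of the positive roots, $\vartheta$ the highest root, and $\lambda=\vartheta^\vee$. Thus $\la\delta,\lambda\ra=h-1$, and the level of a weight $\nu$ is $\la\nu,\lambda\ra$. We normalize the invariant form on $Q^\vee$ by $(\lambda,\lambda)=2$. For $\beta\in Q^\vee$ let $\beta^*=(\beta,\cdot)\in P$, so that $\lambda^*=\vartheta$. The Dynkin indices are given by
\begin{equation}\label{index}
\sum_{\rho\in\wt V_i}\la\rho,\beta\ra^2=\mu_i(\beta,\beta).
\end{equation}
A point of the fundamental alcove has the least norm in its orbit under the affine Weyl group. Hence
\begin{equation}\label{alcove}
\la u,\beta\ra\le\tfrac12\la u,\lambda\ra(\beta,\beta)\qquad\text{for all dominant real weights $u$ and all }\beta\in Q^\vee .
\end{equation}

\subsection{Theta functions of level $K$}\label{thsec}

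The facts in this subsection are in \cite[Chapters 12, 13]{K}. Let $\Theta_K(p)$ be the space of holomorphic functions on $T$ with
\[
F(p^\beta x)=p^{-K(\beta,\beta)/2}x^{-K\beta^*}F(x),\qquad\beta\in Q^\vee .
\]
Let $\Theta^+_K(p)$ and $\Theta^-_K(p)$ be its $W$-invariant and anti-invariant parts, and let $\Alt=\sum_w\operatorname{sgn}(w)w$. The series
\[
A_\nu(x;p)=\Alt\sum_{\beta\in Q^\vee}p^{\la\nu+\delta,\beta\ra+(m+h)(\beta,\beta)/2}\,x^{\nu+\delta+(m+h)\beta^*},\qquad\nu\in P_m,
\]
form a basis of $\Theta^-_{m+h}(p)$. They are holomorphic for $|p|<1$, with $A_\nu(x;0)=\Alt x^{\nu+\delta}$. For $\nu'\in P_m$ the coefficient of $x^{\nu'+\delta}$ in $A_\nu$ is $1$ if $\nu'=\nu$, and $0$ otherwise. The characters are defined by
\[
A_\nu(x;p)=\chi_\nu(x;p)\,(p;p)_\infty^\ell\, x^\delta\prod_{\alpha>0}\theta(x^{-\alpha};p),
\]
and they form a basis of $\Theta_m^+(p)$. The weights of $V_i$ sum to zero, so \eqref{thq} and \eqref{index} give
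\begin{equation}\label{prodth}
\prod_{\rho\in\wt V_i}\theta(cx^\rho;p)\in\Theta^+_{\mu_i}(p)\qquad\text{for all }c\in\C^\times .
\end{equation}

Let $E=\C^\times/p^\Z$. Elements of $\Theta_K(p)$ have divisors on $E\otimes Q^\vee$. A modular transformation $p\mapsto p'$ gives an isomorphism $E\cong E'$. It also gives isomorphisms $\Theta_K(p)\cong\Theta_K(p')$, by rescaling $\log x$ and multiplying by a Gaussian. These are $W$-equivariant and respect products and divisors.

\section{Admissible representations}

\subsection{Definition}

Let $S_+$, $S_0$, $S_-$ be the multisets of weights $\rho$ of $V$ with $\la\rho,\lambda\ra=1,0,-1$. For $\beta\in Q^\vee$ we write $b=\la\vartheta,\beta\ra$ and $\bar\beta=\beta-\frac b2\lambda$.

\begin{Definition}\label{adm}
The representation $V$ is \emph{admissible} if $m$ is a positive integer and the following conditions hold.
\begin{enumerate}
\item[(A1)] Every weight of $V$ lies in $S_+\cup S_0\cup S_-$.
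\item[(A2)] The cubic form $\sum_{\rho\in\wt V}\rho^3$ vanishes.
\item[(A3)] For every dominant real weight $u$ of level $m+1$ and every $\beta\in Q^\vee\setminus\Z\lambda$,
\[
\la u+\delta,\bar\beta\ra<\frac14\sum_{\rho\in S_0}\la\rho,\beta\ra^2 .
\]
\end{enumerate}
\end{Definition}

Condition (A2) is automatic unless $G=SL_n$ with $n\ge3$. From now on we write
\[
\kappa=m+h=|\mu|/2-1 .
\]
Polarizing \eqref{index} and (A2), and using (A1), we find that $V_i$ has exactly $\mu_i$ weights in $S_+$, and that
\begin{equation}\label{sums}
\sum_{\rho\in\wt V_i}\la\rho,\lambda\ra\rho=\mu_i\vartheta,\qquad
\sum_{\rho\in S_\pm}\rho=\pm(\kappa+1)\vartheta,\qquad
\sum_{\rho\in S_+}\rho\otimes\rho=\sum_{\rho\in S_-}\rho\otimes\rho .
\end{equation}

\subsection{Examples}

\begin{Lemma}\label{crit}
Suppose that $G$ is not of type $A$, that $m\ge1$ and that {\rm(A1)} holds. Then {\rm(A3)} follows from the inequality
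\begin{equation}\label{critf}
\sum_{\rho\in S_+}\la\rho,\gamma\ra^2\le\sum_{\alpha\in R,\ \la\alpha,\lambda\ra=1}\la\alpha,\gamma\ra^2\qquad\text{for all real $\gamma$ with }\la\vartheta,\gamma\ra=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Both sides of (A3) are unchanged by $\beta\mapsto\beta+\lambda$, so we may assume $b\in\{0,1\}$. Let $R_0$ be the set of roots that vanish on $\lambda$. Apply \eqref{index} at $\bar\beta$ to $V$ and to the adjoint representation. Together with \eqref{critf} this gives
\[
\sum_{\rho\in S_0}\la\rho,\beta\ra^2\ge2(m+1)(\bar\beta,\bar\beta)+\sum_{\alpha\in R_0}\la\alpha,\beta\ra^2 .
\]
The positive roots outside $R_0$ sum to a multiple of $\vartheta$, so $\la\delta,\bar\beta\ra=\frac12\sum_{\alpha\in R_0^+}\la\alpha,\beta\ra$. The right side of (A3) minus its left side is therefore at least
\[
\Big(\frac{m+1}2(\beta,\beta)-\la u,\beta\ra\Big)+\frac{(m+1)b}4+\frac12\sum_{\alpha\in R_0^+}\la\alpha,\beta\ra\big(\la\alpha,\beta\ra-1\big).
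\]
The three terms are nonnegative, the first by \eqref{alcove}. If $b=1$, the second is positive. Suppose $b=0$. Since $\vartheta$ is a multiple of a fundamental weight, $\beta$ is a nonzero element of the coroot lattice of $R_0$. Such an element is not minuscule, so the third term is positive.
\end{proof}

\begin{Proposition}\label{list}
The following representations are admissible whenever $m$ is a positive integer.
\begin{enumerate}
\item[1)] $SL_n$: copies of $\C^n$ and of its dual, together with at most two summands $\Lambda^2\C^n$ or $\Lambda^2(\C^n)^*$ if $n\ge4$, subject to {\rm(A2)}.
\item[2)] $Sp_{2n}$: copies of $\C^{2n}$, together with at most one copy of the traceless part of $\Lambda^2\C^{2n}$.
\item[3)] $G_2$: any number of copies of $\mathbf 7$.
\item[4)] $Spin_n$, $n\ge7$: at most $n-4$ vector representations, together with spin representations of total dimension at most $64$. For $n=8$ each half-spin representation may occur at most four times.
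\item[5)] $F_4$: at most five copies of $\mathbf{26}$. $E_6$: at most six summands $\mathbf{27}$ or $\mathbf{27}^*$. $E_7$: four copies of $\mathbf{56}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Condition (A1) is clear in each case. We check (A3) in the standard coordinates, and write $\eta=u+\delta$.

1) The left side is $\sum_{1<i<n}\big(\eta_i-\frac{\eta_1+\eta_n}2\big)\beta_i$, and its coefficients have absolute value at most $\frac12(m+n-2)$. If there are $c\le2$ tensor summands, the right side is at least $\frac12(m+n+1-c)\sum_{1<i<n}\beta_i^2$.

2) The left side is $\sum_{i>1}\eta_i\beta_i$, with $0<\eta_i\le m+n$. The right side is at least $(m+n+1)\sum_{i>1}\beta_i^2$.

3) Let $\alpha$ be the short simple root and let $j=\la\alpha,\beta\ra\ne0$. The left side is at most $(m+2)|j|/2$. The right side is $(m+5)j^2/2$.

4) We use Lemma \ref{crit} with $\gamma=(c,-c,\gamma_3,\dots)$. The right side of \eqref{critf} is $2(n-4)c^2+4\sum_{i\ge3}\gamma_i^2$. A vector representation contributes $2c^2$ to the left side. For $n\neq8$, a spin representation of dimension $s$ contributes $\frac s{16}\sum_{i\ge3}\gamma_i^2$. For $n=8$ the contribution is $\frac12(\gamma_3+\gamma_4)^2$ or $\frac12(\gamma_3-\gamma_4)^2$, according to the chirality.

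5) We use Lemma \ref{crit} again. The root system $R_0$ has type $C_3$, $A_5$, $D_6$ respectively. The roots with $\la\alpha,\lambda\ra=1$ are the weights of its representations of dimension $14,20,32$ and index $5,6,8$. Each summand of $V$ contributes to $S_+$ a representation of dimension $6,6,12$ and index $1,1,2$.
\end{proof}

\section{The pairing matrix}

\subsection{Meromorphic continuation}

Let $M(x;t)=\prod_i\prod_{\rho\in\wt V_i}\Gamma(t_ix^\rho)$. By \eqref{gam},
\begin{equation}\label{IA}
I_{\nu\nu'}(t)=\frac1{|W|}\int_{T_c}A_\nu(x;p)A_{\nu'}(x^{-1};q)M(x;t)\,dx .
\end{equation}
Exchanging $p$ and $q$ transposes $I$ and replaces its indices by the dual weights. So $D$ is symmetric in $p$ and $q$.

We use $(t,p)$ as coordinates, with $q=t^\mu/p$, and consider the connected manifolds
\[
\widehat X=(\C^\times)^r\times\{0<|p|<1\},\qquad X=\{(t,p)\in\widehat X:|q|<1\}.
\]
The next lemma is of the same kind as the results in the appendix of \cite{R}.

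\begin{Lemma}\label{poles}
The matrix $I$ extends meromorphically to $X$. Its poles lie on hypersurfaces $t^dp^c=1$ with $(d,c)\in\Z^{r+1}\setminus0$.
\end{Lemma}

\begin{proof}
Fix $\varrho>1$, and work in the region $|t_i|<\varrho$, $|p|,|q|<1-1/\varrho$. Write $M=M'/\prod_j(1-c_jx^{\rho_j})$, where the product collects the factors $1-t_ip^aq^{a'}x^\rho$ with $a+a'<n_0$. For $n_0$ large, $M'$ is holomorphic on any prescribed compact subset of $T$. We regard the $c_j$ as independent variables with $0<|c_j|<\varrho$. The integral is holomorphic when all $|c_j|<1$.

Suppose that $\sum n_j\rho_j=0$ with $n\ne0$. Then $1-c^n$ lies in the ideal of Laurent polynomials generated by the $1-c_jx^{\rho_j}$. Dividing by $1-c^n$, we can thus lower the number of factors in the denominator. By repeating this we reduce to integrals in which the remaining $\rho_j$ are linearly independent. In such an integral we move $T_c$ to a translate on which all $|x^{\rho_j}|<1/\varrho$. The move takes place in a compact set that does not depend on $n_0$, and the result is holomorphic for $0<|c_j|<\varrho$.

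So the integral is meromorphic, with poles on components of hypersurfaces $c^n=1$. If $n$ has entries of both signs, each component meets the unit polydisc and is not a pole. If $n\ge0$, the monomial $c^n$ specializes to a monomial on $X$ whose modulus is less than $1$ when all $|t_i|<1$. This monomial is not constant, so we may specialize the $c_j$.
\end{proof}

\subsection{Behavior for small $t$}

\begin{Lemma}\label{small}
The determinant $D$ is the restriction to $t^\mu=pq$ of a function $\widetilde D$ that is holomorphic on the polydisc $|t_i|,|p|,|q|<1$. This function satisfies
\[
\widetilde D(0,p,0)=1,\qquad \widetilde D(t,0,0)=\det H(t)+(\text{terms of degree at least }|\mu|-1).
\]
In particular, for fixed $p$ we have $D\to1$ as $t\to0$.
\end{Lemma}

\begin{proof}
In the numerator of $\Gamma(t_ix^\rho)$ replace $pq/t_i$ by the monomial $t^\mu/t_i$, which has nonnegative exponents and degree $|\mu|-1$. Then \eqref{IA} is holomorphic on the polydisc. At $t=0$, $q=0$ we have $M=1$, and \eqref{IA} is the coefficient of $x^{\nu'+\delta}$ in $A_\nu$. So $I$ is the identity matrix there. The second formula follows from the Weyl integration formula.
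\end{proof}

\section{The determinant in case $G=SL_2$}

Let $V=(\C^2)^{\oplus(2m+6)}$. We write $\doteq$ for equality up to a nonzero factor of the form $u(p)v(q)$. The following formula is proved in \cite{RS}; it is also the rank one case of \cite[Theorem 1.1]{IN1}. Let $f_i$ and $g_j$ be bases of $\Theta_m^+(p)$ and $\Theta_m^+(q)$ that do not depend on $t$. If $|t_k|<1$ and $t_1\cdots t_{2m+6}=pq$, then
\begin{equation}\label{sl2}
\det\bigg(\int_{|y|=1}f_i(y)g_j(y)\frac{\prod_k\Gamma(t_ky^{\pm1})}{\Gamma(y^{\pm2})}\frac{dy}{2\pi iy}\bigg)_{i,j=0}^m\doteq\prod_{k<l}\Gamma(t_kt_l).
\end{equation}

Let us compare this with Theorem \ref{main}. Denote Schur polynomials in $t$ by $s_\pi$. The linear part of $H$ is $s_1$ times the adjacency matrix of a path with $m+1$ vertices. The quadratic part has trace $(m+1)s_{11}+ms_2$. Hence
\[
\det H=1+(m+1)s_{11}+ms_2-ms_1^2+\dots=1+\sum_{k<l}t_kt_l+\cdots,
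\]
which gives the exponents in \eqref{sl2}.

\section{Simplest exceptional case $G=G_2$}

In this section we deduce Theorem \ref{g2} from Theorem \ref{main}. As in \cite{IN1}, we fix the normalization by studying a singularity.

\subsection{Small cases}

We use coordinates with $x_1x_2x_3=1$. The short roots are $x_j^{\pm1}$ and the long roots are $x_i/x_j$. The weights of $\mathbf 7$ are the short roots and $0$. We have $\mu_i=2$, $h=4$ and $|P_m|=\lfloor(m+2)^2/4\rfloor$.

Write $D_N$ for the determinant and $\Phi_N$ for the right side of \eqref{g2f}. Both make sense for $N=4,5$ as well. For $N=4$ the matrix is empty, and $D_4=1=\Phi_4$. For $N=5$ the equality $D_5=\Phi_5$ is the evaluation of Ito and Noumi \cite{IN2}: if $(t_1\cdots t_5)^2=pq$, then
\[
D_5=\prod_{i\le j}\Gamma(t_it_j)\prod_{i<j<k}\Gamma(t_it_jt_k)\prod_{i<j<k<l}\Gamma(t_it_jt_kt_l).
\]

\begin{Example}
Let $N=6$. The matrix $H$ is indexed by the representations $\mathbf1$ and $\mathbf7$, and
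\begin{gather*}
H_{\mathbf{1},\mathbf{1}}=1+s_2+s_{111}+\cdots,\qquad H_{\mathbf{1},\mathbf{7}}=H_{\mathbf{7},\mathbf{1}}=s_1+s_{11}+\cdots,\\
H_{\mathbf{7},\mathbf{7}}=1+s_1+2s_2+2s_{11}+s_3+3s_{21}+3s_{111}+\cdots .
\end{gather*}
Up to degree $3$ this gives $\sum e_dt^d=s_1+(s_2+s_{11})+s_{111}$, in agreement with \eqref{g2f}.
\end{Example}

\subsection{The singularity at $t_1t_2=1$}

Fix $z$ with $|z|=1$ that is not a root of unity. Put $t_1=cz$ and $t_2=c/z$, and let $c\uparrow1$. We keep $p,q$ fixed. The parameters $t_3,\dots,t_N$ tend to points of the open unit disc, subject to the balancing condition.

\begin{Lemma}\label{res}
For $N\ge6$,
\begin{equation}\label{rec}
\lim_{c\uparrow1}(1-c^2)^{m+1}D_N\doteq D_{N-2}(t_3,\dots,t_N)
\prod_{i\ge3}\big(\Gamma(t_i)\Gamma(t_iz^{\pm1})\big)^{m+1}\Gamma(t_i^2)\prod_{3\le i<j}\Gamma(t_it_j)^2\Gamma(t_it_jz^{\pm1}).
\end{equation}
\end{Lemma}

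\begin{proof}
Let $\la f,g\ra$ be the integral \eqref{Idef} with $f\in\Theta_m^+(p)$ and $g\in\Theta_m^+(q)$ in place of the characters. Its integrand is a function that is continuous up to $c=1$, multiplied by
\[
\prod_{\alpha\in R}(1-x^\alpha)\Big/\prod_{\rho\text{ short}}|1-czx^\rho|^2 .
\]
At most two of the six circles $zx^\rho=1$ pass through any point. If the circles of $\rho$ and $\rho'$ meet, then $\rho-\rho'$ is a root. Moreover $c|1-x^{\rho-\rho'}|\le|1-czx^\rho|+|1-czx^{\rho'}|$. So $(1-c^2)$ times the integrand is bounded by a multiple of a sum of six Poisson kernels. In the limit the crossing points contribute nothing, and the six circles contribute equally.

On one circle we have $x=(z^{-1},z^{1/2}y,z^{1/2}y^{-1})$. The factors of $t_1$ and $t_2$ that depend on $y$ are $\Gamma(z^{\pm1/2}y^{\pm1})\Gamma(z^{\pm3/2}y^{\pm1})$. They cancel the factors of all roots other than $x_1^{\pm1}$ and $(x_2/x_3)^{\pm1}=y^{\pm2}$. By \eqref{gam} we have $\Gamma(z^{\pm1})\doteq\Gamma(z^{\pm2})\doteq1$. Hence, with a factor independent of $f$ and $g$,
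\begin{equation}\label{entry}
\lim_{c\uparrow1}(1-c^2)\la f,g\ra\doteq\prod_{i\ge3}\Gamma(t_i)\Gamma(t_iz^{\pm1})
\int_{|y|=1}fg\,\frac{\prod_{i\ge3}\Gamma(t_iz^{\pm1/2}y^{\pm1})}{\Gamma(y^{\pm2})}\frac{dy}{2\pi iy}.
\end{equation}
This is the pairing of \eqref{sl2}, with the $2m+6$ parameters $t_iz^{\pm1/2}$.

Let $\pi_p=\prod_j\theta(t_1x_j^{\pm1};p)$. Restriction to $x_1=z^{-1}$ maps $\Theta_m^+(p)$ to the corresponding space for $SL_2$. By $W$-invariance, its kernel is $\pi_p\Theta_{m-2}^+(p)$, taken at $c=1$. Since $|P_m|-|P_{m-2}|=m+1$, the restriction is surjective. We choose a basis of $\Theta_m^+(p)$ that consists of lifts of a basis for $SL_2$, followed by the functions $\pi_p\chi_\nu$ with $\chi_\nu$ of level $m-2$. We do the same for $q$. In the limit this change of bases multiplies $D_N$ by a factor $\doteq1$.

The matrix now has four blocks. The first diagonal block has size $m+1$ and is governed by \eqref{entry}. In the off-diagonal blocks, $\pi_p$ or $\pi_q$ cancels the denominators $1-t_1x^\rho$, so the entries are $O(\log^2(1-c))$. In the second diagonal block we have
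\[
\pi_p\pi_q\prod_{\rho\text{ short}}\Gamma(t_1x^\rho)\Gamma(t_2x^\rho)=t_1^6\prod_{\rho\text{ short}}\frac{\Gamma(t_2x^\rho)}{\Gamma(x^\rho/t_1)} .
\]
This is bounded on $T_c$ and tends to $z^6$ almost everywhere. So the determinant of the second block tends to a value $\doteq D_{N-2}$. The lemma follows from \eqref{sl2}.
\end{proof}

\subsection{Proof of Theorem \ref{g2}}

Let $N\ge6$, and assume that $D_{N-2}=\Phi_{N-2}$. A comparison of exponents shows that \eqref{rec} also holds with $\Phi$ in place of $D$; here one uses $\Gamma(\tau z)\Gamma(\tau/z)=1$. So the ratio $U=D_N/\Phi_N$ satisfies
\begin{equation}\label{U}
\lim_{c\uparrow1}U\doteq1 .
\end{equation}
By Theorem \ref{main} we can write $U=C'\prod\Gamma(t^d)^{k_d}$. Here $C'$ depends only on $p$ and $\tau$, and the product is over non-neutral $d\in\{0,1,2\}^N$. Put $\psi=\sum k_d(t^d-t^{\mu-d})$ and $\partial=t_3\partial_{t_3}-t_4\partial_{t_4}$.

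The limit \eqref{U} is annihilated by $\partial$. The factors with $d_3\ne d_4$ satisfy $|pq|<|t^d|<1$ at $c=1$, so we can expand them by \eqref{logs}. As $z$ ranges over a dense subset of the circle, we find that $\partial\psi$ vanishes on $t_1t_2=1$. The same argument shows that $\partial\psi$ is divisible by $1-t_1t_j$ for every $j\notin\{1,3,4\}$. There are $N-3\ge3$ such $j$, while $\psi$ has degree at most $2$ in $t_1$. Hence $\partial\psi=0$.

The same holds for every pair of indices in place of $3,4$. Since $\psi$ has no neutral terms, $\psi=0$ and $U=C'$. By \eqref{U} we now have $U=u(p)v(q)$. For each fixed $p$, Lemma \ref{small} shows that $U\to1$ as $t\to0$. So $u$ is constant. By symmetry $v$ is constant, and therefore $U=1$. \qed

\section{Proof of Theorem \ref{main}}

The argument has four steps. First, the affine reflection in the highest root produces linear relations among the integrals. Second, a degeneration shows that these relations reduce every level to level $m$, which gives the matrices $N_a$. Third, the relations depend only on the elliptic curve $E$ and on the image of $t$ in $E^r$. Together with Lemmas \ref{poles} and \ref{small}, this forces $\det N_a$ to be a product of theta functions. Finally, we solve the resulting equation for $D$ in power series.

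Fix $a\in\Lambda$. Write $a=a^+-a^-$ with $a^\pm\in\N^r$, chosen so that $k:=\mu\cdot a^+=\mu\cdot a^-$ is at least $2$. Put
\[
s=q^{-a^-}t,\qquad\text{so that}\qquad s^\mu=pq^{1-k}.
\]
For a weight $\rho$ of $V_i$ we write $s_\rho=s_i$. By \eqref{prodth} the functions
\[
\Pi_\pm(x)=\prod_i\prod_{\rho\in\wt V_i}\prod_{0\le j<a_i^\pm}\theta(q^js_ix^\rho;p)
\]
lie in $\Theta_k^+(p)$. They satisfy $M(x;t)=\Pi_-M(x;s)$ and $M(x;q^at)=\Pi_+M(x;s)$.

Let $X_a\subset X$ be the nonempty open set on which all $|s_i|<1$. On $X_a$ we define
\[
\omega_{\nu'}(F)=\frac1{|W|}\int_{T_c}F(x)A_{\nu'}(x^{-1};q)M(x;s)\,dx,\qquad\nu'\in P_m .
\]
Then
\begin{equation}\label{omega}
I_{\nu\nu'}(t)=\omega_{\nu'}(\Pi_-A_\nu),\qquad I_{\nu\nu'}(q^at)=\omega_{\nu'}(\Pi_+A_\nu).
\end{equation}

\subsection{Cancellation under the affine reflection}

The objects in this subsection are defined at every point of $\widehat X$. Let $w_\vartheta$ be the reflection in $\vartheta$, and let $\sigma(x)=w_\vartheta(q^\lambda x)$. This is an involution of $T$, and
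\[
\sigma(x)^\nu=x^\nu(qx^\vartheta)^{-\la\nu,\lambda\ra},\qquad\nu\in P .
\]
For $g$ holomorphic on $T$ put $(\iota g)(x)=(qx^\vartheta)^{-\kappa}g(\sigma x)$. Let
\[
\Pi(x)=\prod_{\rho\in S_+}\theta(s_\rho x^\rho;p).
\]

\begin{Lemma}\label{cancel}
On $X_a$ we have $\omega_{\nu'}\big((g+\iota g)\Pi\big)=0$ for every holomorphic $g$.
\end{Lemma}

\begin{proof}
We have
\[
\Pi(x)M(x;s)=\prod_{\rho\in S_+}\Gamma(qs_\rho x^\rho)\prod_{\rho\in S_-\cup S_0}\Gamma(s_\rho x^\rho).
\]
The map $\sigma$ exchanges the factors of $\rho\in S_+$ and $\rho-\vartheta\in S_-$, and fixes the other factors. So $\Pi M$ is $\sigma$-invariant. It is also holomorphic near the tori $|q|^{-v\lambda}T_c$ for $0\le v\le1$, because all its arguments have modulus less than $1$ there.

The function $A(x)=A_{\nu'}(x^{-1};q)$ lies in $\Theta_\kappa^-(q)$. Hence $A(\sigma x)=-(qx^\vartheta)^{-\kappa}A(x)$. Move the contour from $T_c$ to $\sigma(T_c)=|q|^{-\lambda}T_c$, and substitute $x\mapsto\sigma x$. This gives $\omega_{\nu'}(g\Pi)=-\omega_{\nu'}((\iota g)\Pi)$.
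\end{proof}

Let $\cY$ be the space of holomorphic $g$ with $g\Pi\in\Theta_{\kappa+k}(p)$. By \eqref{thq}, this condition reads $g(p^\beta x)=c(\beta)x^{-B\beta}g(x)$, where
\[
B\beta=(\kappa+k)\beta^*-\sum_{\rho\in S_+}\la\rho,\beta\ra\rho,\qquad
c(\beta)=p^{-\la B\beta,\beta\ra/2}\prod_{\rho\in S_+}\big(-s_\rho p^{-1/2}\big)^{\la\rho,\beta\ra}.
\]
The total power of $p$ in $c(\beta)$ is an integer. From \eqref{index} and \eqref{sums} we get
\begin{equation}\label{B}
\la B\beta,\beta\ra=(k-1)(\beta,\beta)+\frac12\sum_{\rho\in S_0}\la\rho,\beta\ra^2,\qquad B\lambda=(k-1)\vartheta .
\end{equation}
So $B$ is positive definite. The space $\cY$ contains the series
\[
g_\eta(x)=\sum_{\beta\in Q^\vee}p^{-\la\eta,\beta\ra}c(\beta)^{-1}x^{-\eta+B\beta},\qquad\eta\in P .
\]
Taking one $\eta$ from each class in $P/BQ^\vee$, we get a basis that is holomorphic on $\widehat X$.

\begin{Lemma}\label{iota}
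The map $\iota$ preserves $\cY$. If $g\in\cY$ and $qx^\vartheta\in p^\Z$, then $(\iota g)(x)=g(x)$.
\end{Lemma}

\begin{proof}
Let $F=g\Pi$. Then
\[
(\iota g)\Pi=(qx^\vartheta)^{-\kappa}\cdot\frac{\prod_{S_+}\theta(s_\rho x^\rho;p)}{\prod_{S_-}\theta(q^{-1}s_\rho x^\rho;p)}\cdot F(\sigma x).
\]
Replace $x$ by $p^\beta x$, and recall that $b=\la\vartheta,\beta\ra$. The first factor is multiplied by $p^{-\kappa b}$. By \eqref{thq} and \eqref{sums}, the second is multiplied by $\big((pq)^{\kappa+1}/s^\mu\big)^b=(p^\kappa q^{\kappa+k})^b$. The third acquires the multiplier of $\Theta_{\kappa+k}(p)$ times $q^{-(\kappa+k)b}$. This proves the first claim.

Now let $qx^\vartheta=p^j$, so that $\sigma x=p^{-j\lambda}x$. We have $c(-j\lambda)=p^{j\kappa-(k-1)j^2}q^{(k-1)j}$. Hence
\[
(\iota g)(x)=p^{-j\kappa}c(-j\lambda)x^{j(k-1)\vartheta}g(x)=g(x).\qedhere
\]
\end{proof}

We define the space of relations by
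\[
\cR=\big\{\Alt\big((g+\iota g)\Pi\big):g\in\cY\big\}\subset\Theta^-_{\kappa+k}(p).
\]
On $X_a$ it is annihilated by all $\omega_{\nu'}$, by Lemma \ref{cancel}.

\subsection{Reduction to level $m$}

\begin{Proposition}\label{red}
Outside a proper analytic subset of $\widehat X$ we have, for both signs,
\[
\Theta^-_{\kappa+k}(p)=\cR\oplus\Pi_\pm\Theta^-_\kappa(p).
\]
\end{Proposition}

\begin{proof}
The space $\cR$ is spanned by finitely many vectors that depend holomorphically on the point of $\widehat X$. By Lemma \ref{small}, $D(t)$ and $D(q^at)$ are nonzero at a generic point of $X_a$. At such a point \eqref{omega} shows that the sum is direct. It remains to find one point of $\widehat X$ at which $\dim\cR\ge|P_{m+k}|-|P_m|$.

Take $t_i=\epsilon$ and $p=\epsilon^{|\mu|}$ with $\epsilon>0$ small. Then $q=1$ and $s=t$, and $\Pi\to1$ on $T_c$ as $\epsilon\to0$.

Let $\nu\in P_{m+k}\setminus P_m$. Its level is $m+1+j$ with $0\le j\le k-1$. Put $\eta=\nu+\delta$, so that $\la\eta,\lambda\ra=\kappa+j$. The coefficient of $x^{-\eta+B\beta}$ in $g_\eta$ is $(-1)^{(\kappa+1)b}p^{v(\beta)}$, where
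\[
v(\beta)=\tfrac12\la B\beta,\beta\ra-\la\eta,\beta\ra+\tfrac12\kappa b .
\]
Write $\nu=u+u'$, where $u$ and $u'$ are the real multiples of $\nu$ of levels $m+1$ and $j$. By \eqref{B},
\[
v(\beta)=\Big(\frac14\sum_{\rho\in S_0}\la\rho,\beta\ra^2-\la u+\delta,\bar\beta\ra\Big)+\Big(\frac{k-1}2(\beta,\beta)-\la u',\beta\ra\Big).
\]
The second bracket is nonnegative by \eqref{alcove}. The first is positive for $\beta\notin\Z\lambda$ by (A3). For $\beta=n\lambda$ we have $v=n\big((k-1)n-j\big)$. This is nonnegative, and it vanishes only for $n=0$, or for $n=1$ and $j=k-1$.

So, as $\epsilon\to0$, the function $g_\eta$ tends uniformly on $T_c$ to $x^{-\eta}$ if $j<k-1$, and to $x^{-\eta}+x^{-\eta+j\vartheta}$ if $j=k-1$. The map $\iota$ exchanges $x^{-\eta}$ and $x^{-\eta+j\vartheta}$. Hence $\Alt((g_\eta+\iota g_\eta)\Pi)$ tends to a positive multiple of
\[
\Alt\big(x^{-\eta}+x^{-\eta+j\vartheta}\big).
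\]
For $j=0$ this is $2\Alt x^{-\eta}$. For $j>0$ we have $\|\eta-j\vartheta\|^2=\|\eta\|^2-2j\kappa<\|\eta\|^2$. The weights $\eta$ are distinct and strictly dominant. Ordering them by norm, we see that the limits are linearly independent. So the $|P_{m+k}|-|P_m|$ relations are linearly independent for small $\epsilon$.
\end{proof}

We define $N_a$ by
\[
\Pi_+A_\nu\equiv\sum_{\nu'\in P_m}(N_a)_{\nu\nu'}\,\Pi_-A_{\nu'}\pmod\cR .
\]
By Cramer's rule $N_a$ is meromorphic on $\widehat X$. By \eqref{omega} we have $I(q^at)=N_aI(t)$ on $X_a$, and hence on $X$. With $\Delta_a=\det N_a$ this gives
\begin{equation}\label{Deq}
D(q^at)=\Delta_a(t,p)\,D(t).
\end{equation}

\subsection{Ellipticity and modular invariance}

\begin{Lemma}\label{ell}
Each substitution $t_i\mapsto pt_i$ multiplies $N_a$ by a scalar monomial. So for $p$ outside a countable set, $\Delta_a(\cdot,p)$ has a divisor on $E^r$. If two such nomes are related by a modular transformation, their divisors correspond under $E^r\cong E'^r$.
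\end{Lemma}

\begin{proof}
The image of $t$ in $E^r$ determines the images of $q=t^\mu/p$ and of the $s_i$ in $E$. It therefore determines the divisors of $\Pi$ and $\Pi_\pm$ on $E\otimes Q^\vee$, and the involution $\sigma$ of $E\otimes Q^\vee$. It also determines $\cY\Pi$, which is the space of $F\in\Theta_{\kappa+k}(p)$ with $\dv F\ge\dv\Pi$.

Let $J(g\Pi)=(\iota g)\Pi$. This linear map satisfies
\[
\dv JF=\sigma^*(\dv F-\dv\Pi)+\dv\Pi ,
\]
which determines it up to a scalar. By Lemma \ref{iota}, $JF-F$ vanishes on the divisor $qx^\vartheta=1$ of $E\otimes Q^\vee$. This fixes the scalar, provided that some $F\in\cY\Pi$ does not vanish identically on that divisor. The proviso holds at the points used in the proof of Proposition \ref{red}, as we see by evaluating at $x=1$. So it holds generically.

Thus, generically, $\cR$ is determined by $E$ and by the image of $t$ in $E^r$. In particular it is unchanged by $t_i\mapsto pt_i$. This substitution multiplies $\Pi_\pm$ by monomials that do not involve $x$, which proves the first claim.

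For the same reason, the modular isomorphisms of Section \ref{thsec} carry $\cR$ to $\cR$. They carry $\Pi_\pm$ to $\Pi_\pm$ times a nowhere vanishing holomorphic function of $\log t$, since the divisors agree. This proves the last claim.
\end{proof}

This completes the proof of Theorem \ref{main}(a).

\subsection{The divisor of $\Delta_a$}

\begin{Proposition}\label{theta}
There are integers $n_{a,d}$, almost all zero, such that for $p$ outside a countable set
\[
\Delta_a(t,p)\Big/\prod_{d\in\Z^r\setminus0}\theta(t^d;p)^{n_{a,d}}
\]
is a constant multiple of a monomial in $t$.
\end{Proposition}

\begin{proof}
Fix $p$ outside a countable set. Call a point of $E^r$ \emph{special} if it satisfies $t^d=1$ for some $d\ne0$. By Lemma \ref{poles}, $D$ is holomorphic at every point of $X$ that lies over a non-special point. The map $t\mapsto q^at$ induces a group automorphism of $E^r$, so it preserves the set of special points.

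Suppose that a component $Z$ of $\dv\Delta_a$ lies in no hypersurface $t^d=1$. Then $Z$ contains a non-special point $\xi$ that lies on no other component.

If $Z$ is a pole, lift $\xi$ to a point $t$ with very small coordinates. Then $D(t)\ne0$ by Lemma \ref{small}. By \eqref{Deq}, $D$ has a pole at $q^at$, which is impossible.

If $Z$ is a zero, lift $\xi$ to a point $t$ such that $q^at$ has very small coordinates. The points $t$ and $q^at$ have the same $q$, so both lie in $X$. Since $D$ is holomorphic at $t$, \eqref{Deq} gives $D(q^at)=0$. This contradicts Lemma \ref{small}.

So every component has the form $t^d=\zeta$, with $d$ primitive and $\zeta$ a torsion point of $E$. Choose $\log p$ and label the torsion points by $(\Q/\Z)^2$. As $\Delta_a$ is meromorphic on $\widehat X$, the multiplicity of the component with a given label does not depend on $\log p$, outside a countable set. By Lemma \ref{ell} it is invariant under $SL_2(\Z)$. It therefore depends only on $d$ and on the order of $\zeta$. By M\"obius inversion, $\dv\Delta_a$ is a finite integral combination of the divisors of the functions $\theta(t^d;p)$, with coefficients independent of $p$.

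The quotient in the statement has no zeros or poles on $(\C^\times)^r$, and its multipliers are monomials. Its logarithmic derivatives $t_i\partial_{t_i}\log$ are holomorphic and change by constants under $t_j\mapsto pt_j$. So they are constant.
\end{proof}

\subsection{Solution of the difference equation}

We use the plethystic form that is standard for superconformal indices \cite{DO}. By Lemma \ref{small}, near the origin we can write in a unique way
\[
\log\widetilde D=\sum_{n\ge1}\frac1n\,\tilde f(t^n,p^n,q^n),\qquad\tilde f\in\Q[[t,p,q]].
\]
We now impose $pq=t^\mu$. Call the monomial $t^dp^iq^j$ neutral if $d$ is neutral, and let $f$ be the sum of the non-neutral terms of $\tilde f$. Grouping the terms by the class of $d$ modulo $\Z\mu$, we write
\[
f=\sum_dt^df_d(p,q),\qquad f_d\in\Q[[p,q]][1/pq].
\]
Each $f_d$ is symmetric in $p$ and $q$. Put $\varphi=(1-p)(1-q)f$.

\begin{Lemma}\label{phi}
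The series $\varphi$ is a polynomial $\sum\varphi_dt^d$ in $t$ alone. It involves only exponents with $0\le d_i\le\mu_i$, and $\varphi_{\mu-d}=-\varphi_d$.
\end{Lemma}

\begin{proof}
Let $T_a$ be the substitution $t\mapsto q^at$. Choose a compact torus in $X_a$, with generic radii, on which $|q|$ and all $|s_i|$ are small. On this torus the series for $\log D$ and $T_a\log D$ both converge. For each non-neutral $d$ in Proposition \ref{theta}, let $z_d\in t^dp^\Z$ be the monomial with $|p|<|z_d|<1$ on the torus.

Apply the operators $\sum_ia'_it_i\partial_{t_i}$, $a'\in\Lambda$, to the logarithm of \eqref{Deq}. The monomials annihilated by all these operators are exactly the neutral ones. We compare the coefficients of the non-neutral monomials, using \eqref{logs} and M\"obius inversion. This gives
\begin{equation}\label{feq}
(T_a-1)f=-\sum_{d\text{ non-neutral}}n_{a,d}\,\frac{z_d+p/z_d}{1-p}.
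\end{equation}
The operator $T_a-1$ multiplies $t^df_d$ by $q^{d\cdot a}-1$. Let $a$ run through a basis of $\Lambda$. Every non-neutral $d$ has $d\cdot a\ne0$ for some such $a$. So almost all $f_d$ vanish, and $(1-p)(1-q^{d\cdot a})f_d$ is a Laurent polynomial. By symmetry, so is $(1-q)(1-p^{d\cdot a})f_d$. It follows that $\varphi$ is a Laurent polynomial.

Let $*$ be the inversion of all the variables, acting on rational functions. It commutes with $T_a$, and it changes the sign of the right side of \eqref{feq}. Hence $f^*=-f$, that is,
\begin{equation}\label{refl}
\varphi=-pq\,\varphi^* .
\end{equation}
Since $\varphi$ comes from a power series, each of its monomials is $t^dp^i$ or $t^dq^i$ with $d\in\N^r$ and $i\ge0$. Suppose that $t^dp^i$ occurs with $i\ge1$. By \eqref{refl}, $t^{-d-(i-1)\mu}q^i$ occurs as well. This forces $d=0$, which is neutral, a contradiction. The same argument applies to $t^dq^i$. So $\varphi$ is a polynomial in $t$, and the remaining claims follow from \eqref{refl}.
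\end{proof}

We can now finish the proof. Let $d$ be non-neutral with $|d|\le|\mu|/2$. A monomial that contains $p$ or $q$ becomes a monomial in $t$ alone only if it contains $pq$, and then its degree is at least $|\mu|$. So $\varphi_d$ is the coefficient of $t^d$ in $\tilde f(t,0,0)$. As $|\mu|/2<|\mu|-1$, Lemma \ref{small} gives $\varphi_d=e_d$.

By Lemma \ref{phi}, $\varphi$ is therefore the sum of $e_d(t^d-pq/t^d)$ over the non-neutral $d$ that appear in \eqref{mainf}. Define $C$ by \eqref{mainf}. By \eqref{logs}, the expansion of $\log C$ near the origin contains only neutral monomials. So the meromorphic function $C$ is annihilated by $\sum_ia_it_i\partial_{t_i}$ for all $a\in\Lambda$. This means that it depends only on $p$ and $t^{\mu/\gcd(\mu)}$. Theorem \ref{main} is proved. \qed

\end{document}
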